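\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{geometry}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\XX{{\mathbb X}}

\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}

\def\add{\operatorname{add}}
\def\Coker{\operatorname{Coker}}
\def\CM{\operatorname{CM}}
\def\uCM{\underline{\operatorname{CM}}}
\def\Ext{\operatorname{Ext}}
\def\gldim{\operatorname{gldim}}
\def\grmod{\operatorname{grmod}}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{{\bf R}Hom}}
\def\mod{\operatorname{mod}}
\def\per{\operatorname{per}}
\def\ph{\operatorname{ph}}
\def\Ph{\operatorname{Ph}}
\def\tails{\operatorname{tails}}
\def\thick{\operatorname{thick}}
\def\fd{\operatorname{fd}}
\newcommand{\lotimes}{\otimes^{\bf L}}

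\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative Simple Singularities]
{Noncommutative Simple Singularities with an Application to Quantum Polynomial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{noncommutative hypersurfaces, noncommutative matrix factorizations, finite Cohen-Macaulay representation type, Dynkin quivers}

\subjclass[2020]{Primary: 16G50 \; Secondary: 16E65, 16G60, 16S38, 18G80}

\begin{abstract}
By theorems of Kn\"orrer and Buchweitz-Greuel-Schreyer, the commutative hypersurface singularities of finite Cohen-Macaulay representation type are the simple singularities.
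We prove a counterpart for noncommutative hypersurfaces $A=S/(f)$ of arbitrary dimension and degree.
Here $S$ is a noetherian AS-regular algebra of dimension $n$ and Gorenstein parameter $\ell$, and $f$ is a regular normal element of degree $d$.
First we show that if $A$ is singular and of finite type, then its stable category of graded maximal Cohen-Macaulay modules is the derived category of a disjoint union of ADE quivers.
All of these quivers have the same Coxeter number $h$, given by $n-2\ell/d=1-2/h$.
Then we prove that an isolated singularity with $n-2\ell/d<1$ is of finite type, under a bound on the degrees of the syzygies of the trivial $S$-module.
The bound holds for all Koszul algebras, and for iterated Ore extensions with weights at most $d/2$.
Under the same bound, an isolated singularity with $n-2\ell/d=1$ gives the derived category of a hereditary category.
As an application, we determine the hypersurfaces of finite type in all quantum polynomial algebras.
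\end{abstract}

\maketitle

\section{Introduction}

Eisenbud's matrix factorizations \cite{Ei} describe the maximal Cohen-Macaulay modules over a hypersurface by pairs of matrices.
Their best known application is the classification of the hypersurfaces with only finitely many indecomposable such modules.
In graded form it reads as follows.

\begin{theorem}[{\cite{Kn}, \cite{BGS}, \cite{AR}, \cite{Sa}}] \label{thm.mot}
Let $S=\CC[x_1,\dots,x_n]$ with $\deg x_i=w_i>0$, let $0\neq f\in (x_1,\dots,x_n)^2$ be homogeneous of degree $d$, and let $A=S/(f)$. The following are equivalent.
\begin{enumerate}
\item $A$ is of finite Cohen-Macaulay representation type.
\item $f$ is a simple singularity, that is, of type A, D or E.
\item $A$ is an isolated singularity and $\sum_{i=1}^n(1-2w_i/d)<1$.
\end{enumerate}
\end{theorem}

Kajiura-Saito-Takahashi \cite{KST} showed that the graded matrix factorizations of a simple singularity form the derived category of a Dynkin quiver.

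In noncommutative algebraic geometry, $S$ is replaced by a noetherian AS-regular algebra and $f$ by a regular normal element.
Cassidy-Conner-Kirkman-Moore \cite{CCKM} and Mori-Ueyama \cite{MU} extended Eisenbud's theory to such noncommutative hypersurfaces, and Kn\"orrer periodicity was extended in \cite{CKMW} and \cite{MU2}.
Finite representation type is understood for quadrics, through the finite dimensional algebra of Smith-Van den Bergh \cite{SV}; see \cite[Theorem 5.5]{MU2}, \cite{HY}, and the recent papers \cite{CLW}, \cite{MUW}, \cite{OU}.
There are also results in dimension one \cite{IKU} and for noncommutative Kleinian singularities \cite{CKWZ}, \cite{CKMW}.
In general, J{\o}rgensen \cite{Jo} and Ueyama \cite{U2} proved that finite type forces an isolated singularity.

The purpose of this paper is to prove a version of Theorem \ref{thm.mot} in arbitrary dimension and degree.
The commutative proof puts $f$ into a normal form. This is not possible here, since AS-regular algebras are not classified.
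We work instead with one number.
If $S$ has dimension $n$ and Gorenstein parameter $\ell$, and $\deg f=d$, we call
\[ \hat c:=n-\frac{2\ell}{d} \]
the \emph{central charge} of $(S,f)$. For a polynomial ring it is the sum in Theorem \ref{thm.mot} (3).

First, we will determine the stable category $\uCM^{\ZZ}(A)$ for every noncommutative hypersurface of finite type.

\begin{theorem}[{Theorem \ref{thm.ade}}] \label{thm.i1}
Let $S$ be a noetherian AS-regular algebra, $f\in S_d$ a regular normal element, and suppose that $A=S/(f)$ is not regular.
Then $A$ is of finite Cohen-Macaulay representation type if and only if $\uCM^{\ZZ}(A)\cong \cD^b(\mod kQ)$ for a finite disjoint union $Q$ of ADE quivers.
In this case $A$ is a graded isolated singularity, all components of $Q$ have the same Coxeter number $h$, and $\hat c=1-2/h$.
\end{theorem}

Next, we will prove the numerical criterion.
Let $t_i$ be the largest degree of a generator in the $i$-th term of the minimal free resolution of $k$ over $S$.
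We call $(S,f)$ \emph{balanced} if $t_i\leq i\max\{d/2,\ \ell/(n-1)\}$ for all $i$.
This extends the usual normalization $w_i\leq d/2$ of the weights.
It holds for every $f$ if $S$ is Koszul, or if $S$ is a domain of dimension at most $4$ generated in degree $1$ (Example \ref{ex.bal}).

\begin{theorem}[{Theorem \ref{thm.crit}}] \label{thm.i2}
In the setting of Theorem \ref{thm.i1}, suppose that $(S,f)$ is balanced.
Then $A$ is of finite Cohen-Macaulay representation type if and only if $A$ is a graded isolated singularity and $\hat c<1$.
\end{theorem}

The boundary value $\hat c=1$ corresponds to the simple elliptic singularities in the commutative case.

\begin{theorem}[{Theorem \ref{thm.her}, Theorem \ref{thm.ell}}] \label{thm.i3}
In the setting of Theorem \ref{thm.i1}, suppose that $(S,f)$ is balanced, $A$ is a graded isolated singularity, and $\hat c=1$.
Then $\uCM^{\ZZ}(A)\cong\cD^b(\cH)$ for a hereditary abelian category $\cH$.
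If the normalizing automorphism of $f$ and the Nakayama automorphism of $A$ have finite order, then $\uCM^{\ZZ}(A)$ is a finite product of derived categories of elliptic curves and tubular weighted projective lines.
\end{theorem}

As an application, we will show that a hypersurface of degree $d\geq 2$ in an $n$-dimensional quantum polynomial algebra is of finite type exactly when it is an isolated singularity and $d=2$, $n=1$, or $(n,d)=(2,3)$.
It is wild whenever $\hat c>1$ (Theorem \ref{thm.qpa}).

The proofs attach a rational number, the phase, to each basis vector of a noncommutative matrix factorization.
For commutative matrix factorizations such phases are used in the construction of stability conditions \cite{KST}, \cite{To}, and the threshold $1$ also appears in \cite{KOT}, where a stability condition is assumed to exist.
Here we use phases to construct a silting object directly.
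We then show that its endomorphism algebra is hereditary, by splitting matrix factorizations at gaps in their phases.
Dynkin diagrams are known to govern the Auslander-Reiten quivers of locally finite triangulated categories \cite{XZ}, \cite{Am}. Together with Lemma \ref{lem.lf}, this gives another route to Theorem \ref{thm.i1}, but not to Theorem \ref{thm.i2}.

Two questions are left open. We do not know whether the balancedness hypothesis can be removed from Theorem \ref{thm.i2}, and we prove wildness for $\hat c>1$ only when $S$ is a quantum polynomial algebra.

\subsection{Terminology and Notation}

The base field $k$ is algebraically closed of arbitrary characteristic, and $D=\Hom_k(-,k)$.
Modules are right modules.
For a noetherian connected graded algebra $R$, the category of finitely generated graded modules with degree preserving maps is $\grmod R$, and $M(j)_i=M_{i+j}$.
We do not require $R$ to be generated in degree $1$.
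We call $R$ \emph{regular} if $\gldim R<\infty$. We put
\[ E_R^{i,j}:=\Ext^i_{\grmod R}(k,k(-j)). \]
Its dimension is the multiplicity of $R(-j)$ in the $i$-th term of the minimal free resolution of $k$.

The algebra $R$ is \emph{AS-Gorenstein} of dimension $n$ and \emph{Gorenstein parameter} $\ell$ if, on both sides, it has injective dimension $n$ and $\RHom_R(k,R)\cong k(\ell)[-n]$.
It is \emph{AS-regular} if it is also regular. In that case, dualizing the resolution of $k$ gives
\begin{equation} \label{eq.sym}
\dim_k E_R^{i,j}=\dim_k E_R^{n-i,\ell-j}.
\end{equation}

{\bf From now on, $S$ is a noetherian AS-regular algebra of dimension $n\geq 1$ and Gorenstein parameter $\ell$, $f\in S_d$ is a regular normal element with $d\geq 1$, and $A=S/(f)$ is not regular.}
Then $A$ is noetherian AS-Gorenstein of dimension $n-1$ and Gorenstein parameter $\ell-d$.
A module $M\in\grmod A$ is \emph{maximal Cohen-Macaulay} if $\Ext^i_A(M,A)=0$ for all $i>0$. These modules form a Frobenius category $\CM^{\ZZ}(A)$.
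We say that $A$ is of \emph{finite Cohen-Macaulay representation type}, or briefly of \emph{finite type}, if $\CM^{\ZZ}(A)$ has finitely many indecomposable objects up to isomorphism and degree shift.
The stable category
\[ \cT:=\uCM^{\ZZ}(A) \]
is a nonzero Hom-finite Krull-Schmidt algebraic triangulated category with $[1]=\Omega^{-1}$.
Following Buchweitz \cite{Bu}, we identify $\cT$ with the quotient of $\cD^b(\grmod A)$ by the perfect complexes.
For $M,N\in\grmod A$, the map $\Ext^i_{\grmod A}(M,N)\to\Hom_{\cT}(M,N[i])$ is bijective for $i\geq n$.
If $M\in\CM^{\ZZ}(A)$ has a complete resolution $C$, then $\Hom_{\cT}(M,N[i])=\H^i(\Hom_{\grmod A}(C,N))$ for all $i$.

For a class $\cU$ of objects, $\thick\cU$ is the thick subcategory generated by $\cU$, and $\cU^{\perp}$ consists of the objects $Y$ with $\Hom(U,Y)=0$ for all $U\in\cU$.

\section{Phases of Noncommutative Matrix Factorizations}

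We begin with the usual change of rings sequence.

\begin{lemma} \label{lem.cr}
\begin{enumerate}
\item $k(d)\cong k[2]$ in $\cT$.
\item There are exact sequences
\[ E_S^{i-1,j}\to E_A^{i-2,j-d}\xrightarrow{\ \chi\ } E_A^{i,j}\to E_S^{i,j}\to E_A^{i-1,j-d}, \]
and $\Hom_{\cT}(k,k(-j)[i])\cong\varinjlim_r E_A^{i+2r,j+rd}$, the limit being taken along $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $k\lotimes_SA$ is perfect over $A$. Its cohomology is $k$ in degree $0$ and $k(-d)$ in degree $-1$, so there is a triangle
\[ k(-d)[1]\to k\lotimes_SA\to k\to k(-d)[2] \]
in $\cD^b(\grmod A)$. The last map is invertible in $\cT$, which gives (1).
Applying $\Hom(-,k(-j)[i])$ gives the exact sequences.
The limit formula holds because $E_A^{i,j}\cong\Hom_{\cT}(k,k(-j)[i])$ for $i\geq n$.
\end{proof}

\begin{definition}
Let $\cK:=\{k(j)[i]\mid i,j\in\ZZ\}$. The \emph{phase} of $P=k(j)[i]$ is
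\[ \ph P:=i+2j/d\in\tfrac1d\ZZ. \]
For $X\in\cT$ we put $\Ph(X):=\{\ph P\mid P\in\cK,\ \Hom_{\cT}(X,P)\neq 0\}$.
\end{definition}

By Lemma \ref{lem.cr} (1), the members of $\cK$ of a given phase fall into at most two isomorphism classes in $\cT$.
Moreover, each member of $\cK$ is isomorphic to $k(j)[i]$ for some $0\leq j<d$.
Clearly $\Ph(X[1])=\Ph(X)+1$ and $\Ph(X(1))=\Ph(X)+2/d$, and a triangle $X\to Y\to Z\to X[1]$ gives $\Ph(Y)\subset\Ph(X)\cup\Ph(Z)$.
For $P,P'\in\cK$ we have
\begin{equation} \label{eq.kk}
\Hom_{\cT}(P,P')\neq0\quad\Longrightarrow\quad \ph P'-\ph P\in\Ph(k).
\end{equation}

A \emph{noncommutative graded matrix factorization} $\phi$ of $f$ is a sequence of maps $\{\phi^i:F^{i+1}\to F^i\}_{i\in\ZZ}$ between graded free $S$-modules of the same finite rank such that, in suitable homogeneous bases, $F^{i+2}=F^i(-d)$ and $\phi^i\phi^{i+1}$ is left multiplication by $f$.
We fix such bases, and call $\phi$ \emph{reduced} if all matrix entries lie in $S_{\geq1}$.
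We use the following result of Mori and Ueyama.

\begin{theorem}[{\cite[Theorem 4.4, Lemma 5.9, Theorem 6.1, Proposition 6.2]{MU}}] \label{thm.MU}
For a noncommutative graded matrix factorization $\phi$ of $f$, the module $\Coker\phi:=\Coker\phi^0$ belongs to $\CM^{\ZZ}(A)$, and $\phi\otimes_SA$ is a complete resolution of it.
Every $M\in\CM^{\ZZ}(A)$ without free summands is isomorphic to $\Coker\phi$ for a reduced $\phi$.
\end{theorem}

We give a basis vector $e\in F^i$ of degree $j$ the phase $\ph e:=i-2j/d$.
Corresponding basis vectors of $F^i$ and $F^{i+2}$ have the same phase.

\begin{lemma} \label{lem.ph}
If $\phi$ is reduced, then $\Ph(\Coker\phi)$ is the set of phases of the basis vectors of $F^0$ and $F^1$.
In particular, $\Ph(X)$ is finite for every $X\in\cT$, and it is empty only for $X=0$.
\end{lemma}

\begin{proof}
The complex $\Hom_{\grmod A}(\phi\otimes_SA,k(-j))$ has zero differential.
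So the dimension of $\Hom_{\cT}(\Coker\phi,k(-j)[i])$ is the number of basis vectors of degree $j$ in $F^i$.
\end{proof}

The central charge enters through the following case of Auslander-Reiten duality, which holds whether or not the singularity is isolated.

\begin{lemma} \label{lem.dual}
For $P\in\cK$ there is an isomorphism
\[ \Hom_{\cT}(P,X)\cong D\Hom_{\cT}(X,P(-\ell)[n]), \]
natural in $X\in\cT$, and $\ph(P(-\ell)[n])=\ph P+\hat c$. Consequently
\[ \{\ph P\mid P\in\cK,\ \Hom_{\cT}(P,X)\neq0\}=\Ph(X)-\hat c. \]
\end{lemma}

\begin{proof}
We may take $P=k$ and $X=M\in\CM^{\ZZ}(A)$.
Let $C$ be a complete resolution of $M$. For $p\ll0\ll q$, let $C'$ be the perfect complex formed by the terms of $C$ in homological degrees $p,\dots,q-1$.
There is a triangle
\[ C'\to\Omega^pM[p]\to\Omega^qM[q]\to C'[1] \]
in $\cD^b=\cD^b(\grmod A)$. There are no nonzero maps from $k$ to $\Omega^pM[p]$ or $\Omega^pM[p+1]$ in $\cD^b$, so
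\begin{align*}
\Hom_{\cT}(k,M)&\cong\Hom_{\cD^b}(k,\Omega^qM[q])\cong\Hom_{\cD^b}(k,C'[1])\\
&\cong\H^1(C'\otimes_A\RHom_A(k,A))_0\cong\H_{n-2}(C\otimes_Ak)_{\ell-d}.
\end{align*}
The last step uses $\RHom_A(k,A)\cong k(\ell-d)[1-n]$.
The dual of the last space is $\Hom_{\cT}(M,k(d-\ell)[n-2])$, and $k(d-\ell)[n-2]\cong k(-\ell)[n]$ by Lemma \ref{lem.cr}.
Naturality holds because homomorphisms lift to complete resolutions.
\end{proof}

A matrix factorization can be cut at a gap in its phases.

\begin{lemma} \label{lem.gap}
Let $Y\in\cT$, and suppose that $\Ph(Y)$ does not meet the open interval $(b,b+1)$.
Then there is a triangle $Y''\to Y\to Y'\to Y''[1]$ with
\[ \Ph(Y')=\Ph(Y)\cap(-\infty,b]\quad\textrm{and}\quad\Ph(Y'')=\Ph(Y)\cap[b+1,\infty). \]
\end{lemma}

\begin{proof}
Write $Y=\Coker\phi$ with $\phi$ reduced.
The entry of $\phi^i$ from a basis vector $e\in F^{i+1}$ to a basis vector $e'\in F^i$ has degree $\frac d2(\ph e'-\ph e+1)$.
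It therefore vanishes if $\ph e\geq b+1$ and $\ph e'\leq b$.
Hence the basis vectors of phase at least $b+1$ span a subsequence $\phi''$ of $\phi$. Let $\phi'$ be the quotient sequence.

In both $\phi'$ and $\phi''$ the composite of two consecutive maps is multiplication by $f$, so all maps are injective.
As $S$ is noetherian, the ranks of the terms are monotone in $i$. They are also $2$-periodic, hence constant.
Thus $\phi'$ and $\phi''$ are reduced matrix factorizations of $f$.
The snake lemma gives an exact sequence $0\to\Coker\phi''\to\Coker\phi\to\Coker\phi'\to0$, and Lemma \ref{lem.ph} identifies the phases.
\end{proof}

\begin{definition}
Let $t_i:=\max\{j\mid E_S^{i,j}\neq0\}$. The pair $(S,f)$ is \emph{balanced} if $n=1$, or if
\[ t_i\leq i\max\Big\{\frac d2,\ \frac{\ell}{n-1}\Big\}\qquad(0\leq i\leq n). \]
\end{definition}

\begin{example} \label{ex.bal}
The pair $(S,f)$ is balanced in each of the following cases.
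\begin{enumerate}
\item $S$ is Koszul. Then $t_i=i$ and $\ell=n$.
\item $S$ has homogeneous generators of degree at most $d/2$, and $S$ is either an iterated Ore extension in these generators or is Koszul when all of them are given degree $1$. In both cases $t_i\leq id/2$.
\item $n\leq2$. Indeed $t_i\leq\ell$ by \eqref{eq.sym}, so the condition always holds for $i\geq n-1$.
\item $S$ is generated in degree $1$, and either $n=3$, or $n=4$ and $S$ is a domain.
The condition holds for $i=1$ because $\ell\geq n$. For $n=4$ the pair $(t_2,\ell)$ is $(2,4)$, $(3,5)$ or $(4,7)$ by \cite[Proposition 1.4]{LPWZ}.
\end{enumerate}
\end{example}

\begin{lemma} \label{lem.bal}
\begin{enumerate}
\item $\Ph(k)\subset\{i-2j/d\mid E_S^{i,j}\neq0\}$.
\item If $(S,f)$ is balanced and $\hat c<1$, then $\max\Ph(k)<1$.
\item If $(S,f)$ is balanced and $\hat c=1$, then $\Ph(k)\subset[0,1]$.
\end{enumerate}
\end{lemma}

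\begin{proof}
(1) Suppose that $E_S^{i+2r,j+rd}=0$ for all $r\in\ZZ$. Then all maps in the direct system of Lemma \ref{lem.cr} are surjective. Its terms vanish for $r\ll0$, so the limit is zero.

(2) Let $E_S^{i,j}\neq0$. If $i\leq1$, then clearly $i-2j/d<1$.
Let $i\geq2$. The inequality $\hat c<1$ means $d/2<\ell/(n-1)$.
By \eqref{eq.sym} we have $\ell-j\leq t_{n-i}\leq(n-i)\ell/(n-1)$, so
\[ j\geq\frac{(i-1)\ell}{n-1}>\frac{(i-1)d}2. \]

(3) Here $d/2=\ell/(n-1)$, so $i-2j/d\geq0$ whenever $E_S^{i,j}\neq0$. By \eqref{eq.sym}, the set of these numbers is stable under $x\mapsto\hat c-x$.
\end{proof}

\section{Graded Isolated Singularities}

Let $\tails A$ be the quotient of $\grmod A$ by the finite dimensional modules \cite{AZ}.

\begin{definition}[{\cite{U1}}]
The algebra $A$ is a \emph{graded isolated singularity} if $\tails A$ has finite global dimension.
\end{definition}

The next lemma is known to experts. We give the argument because it is used throughout.

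\begin{lemma} \label{lem.iso}
$A$ is a graded isolated singularity if and only if $\cT=\thick\cK$.
\end{lemma}

\begin{proof}
Recall that $\cD^b(\tails A)$ is the quotient of $\cD^b(\grmod A)$ by the complexes with finite dimensional cohomology.
Suppose that $m>\gldim(\tails A)$, and let $M\in\CM^{\ZZ}(A)$.
The canonical map $M\to\Omega^mM[m]$ vanishes in $\cD^b(\tails A)$, so it factors through a complex with finite dimensional cohomology.
This map is invertible in $\cT$, so $M\in\thick\cK$.

Conversely, if $\cT=\thick\cK$, then $\cD^b(\tails A)$ is generated as a thick subcategory by the $A(j)$.
Since $\tails A$ has finite cohomological dimension \cite[Section 8]{AZ}, for each fixed $M$ the functor $\Ext^i_{\tails A}(M,-)$ vanishes for $i\gg0$.
Also
\[ \Ext^i_{\tails A}(M,A(j))=\varinjlim_r\Ext^i_{\grmod A}(M_{\geq r},A(j))=0\qquad(i\geq n). \]
Every object of $\tails A$ is a quotient of a finite sum of objects $A(j)$.
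Descending induction on $i$ now gives $\Ext^i_{\tails A}(M,-)=0$ for all $i\geq n$.
\end{proof}

\begin{lemma} \label{lem.lf}
Suppose that $A$ is of finite type, and let $Y\in\cT$.
\begin{enumerate}
\item Up to isomorphism, only finitely many indecomposable $X\in\cT$ satisfy $\Hom_{\cT}(X,Y)\neq0$.
\item If $\cU\subset\cT$ is a full additive subcategory closed under extensions and direct summands, then there is a triangle $U\to Y\to V\to U[1]$ with $U\in\cU$ and $V\in\cU^{\perp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a number $w$ such that $\Ph(X)$ has diameter at most $w$ for every indecomposable $X$.
Since there are finitely many indecomposables up to degree shift, it suffices to show that $\Hom_{\cT}(X,Y)=0$ when the distance between $\Ph(X)$ and $\Ph(Y)$ exceeds $w+1$.

Complete a map $u:X\to Y$ to a triangle $Y[-1]\to E\to X\xrightarrow{u}Y$.
The phases of an indecomposable summand of $E$ lie either all in $\Ph(X)$ or all in $\Ph(Y)-1$.
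Write $E=E'\oplus E''$ accordingly.
The map $E'\to X$ induces a bijection on $\Hom_{\cT}(-,P)$ for every $P\in\cK$.
Indeed, if $\ph P\in\Ph(X)$, then there are no nonzero maps to $P$ from $Y$, $Y[-1]$ or $E''$, and otherwise both sides are zero.
By Lemma \ref{lem.ph}, the cone of $E'\to X$ is zero. Hence $u=0$.

(2) By (1), $\cU$ is contravariantly finite. The claim is then the triangulated form of Wakamatsu's lemma \cite[Proposition 2.3]{IY}.
\end{proof}

We recover Ueyama's theorem for hypersurfaces.

\begin{proposition}[{\cite{U2}}] \label{prop.iso}
If $A$ is of finite type, then $A$ is a graded isolated singularity.
\end{proposition}

\begin{proof}
Lemmas \ref{lem.ph} and \ref{lem.dual} give $\cK^{\perp}=0$. Apply Lemma \ref{lem.lf} (2) to $\cU=\thick\cK$, and use Lemma \ref{lem.iso}.
\end{proof}

\section{Finite Cohen-Macaulay Representation Type}

\begin{definition}
For $b\in\QQ$, let $\cU_b$ be the smallest full subcategory of $\cT$ which contains all $P\in\cK$ with $\ph P\leq b$ and is closed under extensions and direct summands.
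We say that $\cT$ \emph{admits phase truncations} if every $Y\in\cT$ fits into a triangle
\[ U\to Y\to V\to U[1],\qquad U\in\cU_0,\quad V\in\cU_0^{\perp}. \]
\end{definition}

We have $\cU_b[1]=\cU_{b+1}$ and $\bigcup_b\cU_b=\thick\cK$. By Lemma \ref{lem.dual},
\begin{equation} \label{eq.perp}
\cU_b^{\perp}=\{X\in\cT\mid\Ph(X)\subset(b+\hat c,\infty)\}.
\end{equation}
If $A$ is of finite type, then $\cT$ admits phase truncations by Lemma \ref{lem.lf}. There is also a numerical reason for them to exist.

\begin{proposition} \label{prop.trunc}
If $\max\Ph(k)<1$, then $\cT$ admits phase truncations.
\end{proposition}

\begin{proof}
For $Y\in\cT$, let $b(Y)\in\frac1d\ZZ\cup\{\infty\}$ be the least phase of an object $P\in\cK$ with $\Hom_{\cT}(P,Y)\neq0$.
It exists by Lemmas \ref{lem.ph} and \ref{lem.dual}.
If $b(Y)>0$, then $Y\in\cU_0^{\perp}$. We proceed by descending induction on $b=b(Y)\leq0$.

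Choose a finite direct sum $W$ of objects of $\cK$ of phase $b$, and a map $W\to Y$ through which every map from such an object to $Y$ factors.
Let $Y'$ be its cone. For $P\in\cK$ with $\ph P\leq b$, consider the exact sequence
\[ \Hom_{\cT}(P,W)\to\Hom_{\cT}(P,Y)\to\Hom_{\cT}(P,Y')\to\Hom_{\cT}(P,W[1]). \]
The first map is surjective. The last term vanishes by \eqref{eq.kk}, because $b+1-\ph P\geq1$.
Hence $b(Y')>b$.
By induction there is a triangle $U'\to Y'\to V\to U'[1]$ with $U'\in\cU_0$ and $V\in\cU_0^{\perp}$.
By the octahedral axiom, the fibre of $Y\to Y'\to V$ is an extension of $U'$ by $W$, so it lies in $\cU_0$.
\end{proof}

We recall two standard facts. An object $T$ is \emph{silting} if $\thick T=\cT$ and $\Hom_{\cT}(T,T[i])=0$ for all $i>0$.

\begin{remark} \label{rem.std}
\begin{enumerate}
\item Let $\cU\subset\cT$ be closed under extensions, direct summands and $[-1]$.
Suppose that every $Y\in\cT$ fits into a triangle $U\to Y\to V\to U[1]$ with $U\in\cU$ and $V\in\cU^{\perp}$, and that $\bigcup_i\cU[i]=\cT=\bigcup_i\cU^{\perp}[i]$.
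That is, $\cU$ defines a bounded co-$t$-structure.
Then $\cU\cap\cU^{\perp}[-1]$ is a silting subcategory, and $\cU$ is the closure of its nonpositive shifts under extensions and direct summands \cite[Corollary 5.9]{MSSS}.
If $\cT$ is generated by one object, this subcategory is $\add T$ for a silting object $T$, by \cite[Theorem 2.18]{AI}.
\item If $\cT=\thick T$, then $\cT\cong\per B$ for a DG algebra $B$, with $T$ corresponding to $B$ \cite[Section 4]{Ke}.
Let $\cD_{\fd}(B)$ be the derived category of DG modules with finite dimensional total cohomology.
If $\H^*(B)$ is finite dimensional, then the exact functor $\bS=-\lotimes_BDB:\per B\to\cD_{\fd}(B)$ satisfies $\Hom(Y,\bS X)\cong D\Hom(X,Y)$, naturally in $X\in\per B$ and $Y\in\cD_{\fd}(B)$ \cite[Section 10]{Ke}.
If $\H^i(B)=0$ for $i>0$, then cohomology defines a bounded $t$-structure on $\cD_{\fd}(B)$ with heart $\mod\H^0(B)$ \cite[Section 2]{KY}.
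\end{enumerate}
\end{remark}

The following proposition is the main step.

\begin{proposition} \label{prop.key}
Suppose that $A$ is a graded isolated singularity and that $\cT$ admits phase truncations.
Then $\cT\cong\cD^b(\mod kQ)$ for a finite disjoint union $Q$ of ADE quivers, and the Coxeter number $h$ of every component of $Q$ satisfies $\hat c=1-2/h$.
\end{proposition}

\begin{proof}
\emph{Step 1: there is a silting object, and $\hat c<1$.}
By Lemma \ref{lem.iso}, $\bigcup_b\cU_b=\cT$, and $\cT$ is generated by $k\oplus\cdots\oplus k(d-1)$.
By \eqref{eq.perp} and Lemma \ref{lem.ph}, $\bigcup_b\cU_b^{\perp}=\cT$.
So Remark \ref{rem.std} (1) applies to $\cU_0$.
It gives a silting object $T\in\cU_0\cap\cU_{-1}^{\perp}$ such that, for $m\in\ZZ$,
\begin{equation} \label{eq.U}
\cU_m\textrm{ is the closure of }\{T[j]\mid j\leq m\}\textrm{ under extensions and direct summands.}
\end{equation}
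Since $0\neq T\in\cU_0$, there is a nonzero map from $T$ to some $P\in\cK$ with $\ph P\leq0$.
Thus $\min\Ph(T)\leq0$.
On the other hand, $\min\Ph(T)>\hat c-1$ by \eqref{eq.perp}. Hence $\hat c<1$.

Identify $\cT$ with $\per B$ and $T$ with $B$, so that $\H^i(Y)=\Hom_{\cT}(T,Y[i])$. Put
\[ \Psi(Y):=\{i\in\ZZ\mid\H^{-i}(Y)\neq0\}. \]
The object $T$ is built from finitely many members of $\cK$ by extensions and direct summands.
In the same way, $k,\dots,k(d-1)$ are built from finitely many shifts of $T$.
By Lemma \ref{lem.dual}, there is therefore a positive integer $N$ such that, for all $Y\in\cT$,
\begin{equation} \label{eq.near}
\Psi(Y)\subset\Ph(Y)+[-N,N]\quad\textrm{and}\quad\Ph(Y)\subset\Psi(Y)+[-N,N].
\end{equation}
In particular, $\H^*(B)$ is finite dimensional.

\emph{Step 2: $\per B=\cD_{\fd}(B)$.}
It suffices to show that each simple $\H^0(B)$-module $L$ is perfect over $B$.
Let $m=4N+2$.
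Since $\H^*(B)$ is finite dimensional and concentrated in nonpositive degrees, a semifree resolution of $L$ can be built with finitely many cells in each degree.
A sufficiently long initial part of it is an object $Y\in\per B$ with $\H^0(Y)\cong L$ and $\Psi(Y)\subset\{0\}\cup[m,\infty)$.
By \eqref{eq.near},
\[ \Ph(Y)\subset[-N,N]\cup[m-N,\infty). \]
Lemma \ref{lem.gap} gives a triangle $Y''\to Y\to Y'\to Y''[1]$ in $\cT$ with $\Ph(Y')\subset[-N,N]$ and $\Ph(Y'')\subset[m-N,\infty)$.
By \eqref{eq.near} again, $\Psi(Y')\subset[-2N,2N]$ and $\Psi(Y'')\subset[2N+2,\infty)$.
The long exact sequence shows that $\H^{-i}(Y')\cong\H^{-i}(Y)$ for $i\leq2N$.
So the only cohomology of $Y'$ is $L$ in degree $0$, and $L\cong Y'\in\per B$.

It follows that $\bS$ maps $\cT$ to itself.
By Lemma \ref{lem.dual} and Yoneda's lemma, $\bS P\cong P(-\ell)[n]$ for $P\in\cK$. Since $\bS$ is exact,
\begin{equation} \label{eq.S}
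\bS\,\cU_b\subset\cU_{b+\hat c}.
\end{equation}

\emph{Step 3: $B$ is quasi-isomorphic to a hereditary algebra.}
By Step 1 and \eqref{eq.S}, $DB=\bS T$ lies in $\cU_1$. By \eqref{eq.U}, $\Hom_{\cT}(DB,L'[i])=0$ for all simple modules $L'$ and all $i\geq2$.

Let $g$ be the largest integer such that $\Hom_{\cT}(L,L'[g])\neq0$ for some simple modules $L,L'$. It exists by Step 2.
The cohomology of $DB$ lies in nonnegative degrees, and $L$ embeds in $\H^0(DB)=D\H^0(B)$.
So there is a triangle $L\to DB\to Z\to L[1]$ in which $Z$ has cohomology only in nonnegative degrees.
If $g\geq2$, then both outer terms of the exact sequence
\[ \Hom_{\cT}(DB,L'[g])\to\Hom_{\cT}(L,L'[g])\to\Hom_{\cT}(Z,L'[g+1]) \]
vanish, the last one by the maximality of $g$. This is a contradiction, so $g\leq1$.

Thus $\Hom_{\cT}(M,M'[i])=0$ for all $M,M'$ in the heart and all $i\geq2$.
Consequently every object of $\cT$ is the direct sum of its shifted cohomology modules.
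Since $\Hom_{\cT}(B,M[i])=0$ for $M$ in the heart and $i\neq0$, we get $\H^i(B)=0$ for $i\neq0$.
Hence $\cT\cong\cD^b(\mod\H^0(B))$, and $\H^0(B)$ has global dimension $g\leq1$.
It is Morita equivalent to $kQ$ for a finite acyclic quiver $Q$.

\emph{Step 4: the components of $Q$.}
Let $Q'$ be a connected component of $Q$, and let $X\neq0$ be a projective $kQ'$-module.
By \eqref{eq.S}, $\bS^mX\in\cU_{\lceil m\hat c\rceil}$ for $m\geq1$.
By \eqref{eq.U}, its cohomology lies in degrees at least $-\lceil m\hat c\rceil$.
If $Q'$ were not Dynkin, then $\bS^mX$ would be a nonzero preinjective module placed in degree $1-m$.
This is impossible for $m\gg0$, because $\hat c<1$. So $Q'$ is of type A, D or E.

Let $h$ be its Coxeter number. Then $\bS^h\cong[h-2]$ on $\cD^b(\mod kQ')$ by \cite{MY}.
By Lemma \ref{lem.cr}, $\bS^dP\cong P[nd-2\ell]$ for every $P\in\cK$.
Since $\cK$ generates $\cT$, some $P\in\cK$ has a nonzero component $P'$ in $\cD^b(\mod kQ')$. Then
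\[ P'[d(h-2)]\cong\bS^{dh}P'\cong P'[h(nd-2\ell)]. \]
Therefore $d(h-2)=h(nd-2\ell)$, that is, $\hat c=1-2/h$.
\end{proof}

We can now prove the two theorems on finite type.

\begin{theorem} \label{thm.ade}
The following are equivalent.
\begin{enumerate}
\item $A$ is of finite Cohen-Macaulay representation type.
\item $A$ is a graded isolated singularity and $\cT$ admits phase truncations.
\item There is a triangle equivalence $\uCM^{\ZZ}(A)\cong\cD^b(\mod kQ)$ for a finite disjoint union $Q$ of ADE quivers.
\end{enumerate}
In this case all components of $Q$ have the same Coxeter number $h$, and $\hat c=1-2/h$.
If $Q$ has $r$ vertices, then $\CM^{\ZZ}(A)$ has exactly $rh/d$ non-free indecomposable objects up to isomorphism and degree shift.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Proposition \ref{prop.iso} together with Lemma \ref{lem.lf}.
Proposition \ref{prop.key} gives (2) $\Rightarrow$ (3) and the formula for $\hat c$.

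Assume (3), and let $p$ be the number of positive roots of $Q$.
The indecomposable objects of $\cT$ form $p$ orbits under $[1]$.
Consider those indecomposables $X$ with $0\leq\min\Ph(X)<2$.
Every orbit under $[1]$ contains exactly two of them, and every orbit under $(1)$ contains exactly $d$.
So there are $2p/d$ orbits under $(1)$. This proves (1), and the last claim follows from $2p=rh$.
\end{proof}

\begin{theorem} \label{thm.crit}
\begin{enumerate}
\item If $A$ is a graded isolated singularity and $2j>(i-1)d$ whenever $E_S^{i,j}\neq0$, then $A$ is of finite Cohen-Macaulay representation type.
\item If $(S,f)$ is balanced, then $A$ is of finite Cohen-Macaulay representation type if and only if $A$ is a graded isolated singularity and $\hat c<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The necessity in (2) is part of Theorem \ref{thm.ade}.
In (1), and for the sufficiency in (2), Lemma \ref{lem.bal} gives $\max\Ph(k)<1$.
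Then $\cT$ admits phase truncations by Proposition \ref{prop.trunc}, and Theorem \ref{thm.ade} applies.
\end{proof}

\begin{corollary}
If $(S,f)$ is balanced and $A$ is a graded isolated singularity, then
\[ \hat c\in\{1-2/h\mid h=2,3,4,\dots\}\cup[1,\infty). \]
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm.crit} (2) with Theorem \ref{thm.ade}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The necessary condition $\hat c<1$ is the case $(i,j)=(n,\ell)$ of the inequalities in Theorem \ref{thm.crit} (1). Balancedness serves only to deduce the other inequalities from this one.
\item Over $\CC$, every ADE quiver occurs in Theorem \ref{thm.ade}, by \cite{KST}. Disconnected quivers already occur for quadrics, where $\hat c=0$ and every component is a single vertex; see \cite{MU2}.
\end{enumerate}
\end{remark}

\section{Central Charge One}

When $\hat c=1$, the induction in Proposition \ref{prop.trunc} need not terminate.
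We truncate in the opposite direction instead, inside a category with infinite direct sums.

A triangulated category with $\sum_i\dim_k\Hom(X,Y[i])<\infty$ for all $X,Y$ is \emph{saturated} if every cohomological functor $H$ to vector spaces with $\sum_i\dim_kH(X[i])<\infty$ for all $X$ is representable.

\begin{lemma} \label{lem.sat}
If $A$ is a graded isolated singularity, then $\cT$ is saturated. It has a Serre functor $\bS$, and $\bS P\cong P(-\ell)[n]$ for $P\in\cK$.
\end{lemma}

\begin{proof}
A noetherian AS-Gorenstein algebra satisfies the $\chi$-condition and has finite cohomological dimension on both sides.
For such an algebra, $\cD^b(\tails A)$ is saturated as soon as $\tails A$ has finite global dimension \cite[Theorem 4.3.4]{BV}.
By Orlov's theorem \cite[Theorem 2.5]{Or}, one of the categories $\cT$ and $\cD^b(\tails A)$ has a semiorthogonal decomposition into the other one and finitely many exceptional objects.
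Saturatedness passes to and from the components of such a decomposition, and a saturated category has a Serre functor \cite[Sections 2 and 3]{BK}.
The last claim follows from Lemma \ref{lem.dual}.
\end{proof}

\begin{theorem} \label{thm.her}
Suppose that $(S,f)$ is balanced, $A$ is a graded isolated singularity, and $\hat c=1$.
\begin{enumerate}
\item $\uCM^{\ZZ}(A)\cong\cD^b(\cH)$ for a hereditary abelian category $\cH$.
\item The degrees of any two minimal generators of an indecomposable module in $\CM^{\ZZ}(A)$ differ by at most $d/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.bal}, $\Ph(k)\subset[0,1]$.
Identify $\cT$ with $\per B\subset\cD(B)$, where the DG algebra $B$ corresponds to the generator $k\oplus\cdots\oplus k(d-1)$.
Fix $b\in\QQ$.
Let $\widehat{\cX}$ be the smallest full subcategory of $\cD(B)$ which contains all $P\in\cK$ with $\ph P\geq b$ and is closed under $[1]$, extensions and arbitrary direct sums.
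It is generated by compact objects, so it is the aisle of a $t$-structure \cite[Theorem A.1]{AJS}.
Thus every $Y\in\cT$ fits into a triangle
\[ X\to Y\to Z\to X[1],\qquad X\in\widehat{\cX},\quad Z\in\widehat{\cX}^{\perp}. \]

We claim that $X,Z\in\cT$. Let $P\in\cK$.
If $\ph P\geq b$, then $\Hom(P,Z)=0$.
If $\ph P<b$, then
\begin{equation} \label{eq.van}
\Hom(P,X'[i])=0\qquad\textrm{for all }X'\in\widehat{\cX}\textrm{ and }i\geq1.
\end{equation}
Indeed, this holds for the generators of $\widehat{\cX}$ by \eqref{eq.kk}, and it is preserved by $[1]$, extensions and direct sums because $P$ is compact.
In both cases $\Hom(P,Y)\to\Hom(P,Z)$ is surjective.
So $Z$ has finite dimensional total cohomology.
By Lemma \ref{lem.sat}, the restriction of $\Hom(-,Z)$ to $\cT$ is represented by some $Z'\in\cT$. The resulting map $Z'\to Z$ is a quasi-isomorphism, which proves the claim.

We obtain a $t$-structure on $\cT$ with aisle $\cX_b=\widehat{\cX}\cap\cT$ and with
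\[ \cZ_b:=\cX_b^{\perp}=\{Z\in\cT\mid\Hom_{\cT}(P,Z)=0\textrm{ for all }P\in\cK\textrm{ with }\ph P\geq b\}. \]
It is bounded, because $\cT=\thick\cK$ and every $\Ph(Y)$ is finite.
Since $\hat c=1$, the autoequivalence $\tau=\bS[-1]$ permutes the members of $\cK$ of each phase.
Hence $\tau\cZ_b=\cZ_b$ and $\tau\cX_b=\cX_b$.

(1) Let $\cH$ be the heart for $b=0$. It is stable under $\tau$. For $M,M'\in\cH$ and $i\geq2$,
\[ \Hom_{\cT}(M,M'[i])\cong D\Hom_{\cT}(M',\tau M[1-i])=0. \]
As $\Ext^2_{\cH}(M,M')$ embeds in $\Hom_{\cT}(M,M'[2])$, the category $\cH$ is hereditary.
Since $\cT$ is algebraic, the inclusion of $\cH$ extends to an exact functor $\cD^b(\cH)\to\cT$ \cite{KV}.
This functor is bijective on all $\Hom(M,M'[i])$, so it is an equivalence.

(2) For $X\in\cX_b$ and $Z\in\cZ_b$ we have $\Hom_{\cT}(Z,X[1])\cong D\Hom_{\cT}(X,\tau Z)=0$.
So an indecomposable $Y\in\cT$ lies in $\cX_b$ or in $\cZ_b$.
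Take $b=\max\Ph(Y)-1$. By Lemma \ref{lem.dual}, $Y\notin\cZ_b$, so $Y\in\cX_b$.
By \eqref{eq.van}, $\Hom_{\cT}(P,Y)=0$ whenever $\ph P<b-1$.
By Lemma \ref{lem.dual} again, $\Ph(Y)\subset[b,b+1]$. The claim follows from Lemma \ref{lem.ph}.
\end{proof}

Let $\nu$ be the \emph{normalizing automorphism} of $f$, defined by $af=f\nu(a)$ for $a\in S$.
The \emph{Nakayama automorphism} $\mu$ of $A$ is defined by $\omega_A\cong A_{\mu}(d-\ell)$, where $\omega_A$ is the canonical bimodule.

\begin{theorem} \label{thm.ell}
In the setting of Theorem \ref{thm.her}, suppose that $\nu$ and $\mu$ have finite order. Then
\[ \uCM^{\ZZ}(A)\cong\prod_{s=1}^m\cD^b(\operatorname{coh}\XX_s), \]
where each $\XX_s$ is an elliptic curve or a weighted projective line of tubular type.
\end{theorem}

\begin{proof}
The Serre functor of $\cT$ is $-\otimes_A\omega_A[n-2]$, by \cite{U1} for $n\geq3$ and by \cite{IKU} for $n=2$.
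By \cite[Theorem 4.4 (1), (3)]{MU}, the functor $[2]$ is the composite of $(d)$ with the twist by $\nu^{\pm1}$.
If $N\geq1$ satisfies $\nu^N=\operatorname{id}$ and $\mu^N=\operatorname{id}$, then $(Nd)\cong[2N]$ and
\[ \bS^{Nd}\cong(Nd(d-\ell))[Nd(n-2)]\cong[N(nd-2\ell)]=[Nd]. \]
Every block of $\cT$ contains a summand of $k\oplus\cdots\oplus k(d-1)$, so there are finitely many blocks.
By Theorem \ref{thm.her}, each block is the derived category of an indecomposable hereditary category, and this category is fractionally Calabi-Yau.

Van Roosmalen \cite{vR} proved that such a category is derived equivalent to the representations of a Dynkin quiver, the nilpotent representations of a cyclic quiver, or the coherent sheaves on an elliptic curve or a tubular weighted projective line.
The first case is excluded by $\bS^{Nd}\cong[Nd]$.
The second is excluded by Lemma \ref{lem.sat}, because the functor taking the degree $0$ cohomology at a vertex is not representable in that case.
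\end{proof}

\section{An Application to Quantum Polynomial Algebras}

\subsection{Hypersurfaces in Quantum Projective Spaces}

A \emph{quantum polynomial algebra} of dimension $n$ is a noetherian AS-regular algebra $S$ of dimension $n$ with Hilbert series $(1-t)^{-n}$, as in \cite{MU2}.
It is Koszul \cite[Theorem 5.11]{Sm}. Thus $E_S^{i,j}=0$ for $i\neq j$, $\dim_kE_S^{i,i}=\binom ni$, and $\ell=n$.
Every pair $(S,f)$ is balanced, and
\[ \hat c=\frac{n(d-2)}d. \]
If $d\geq2$, then $A$ is not regular, since its Hilbert series $(1-t^d)/(1-t)^n$ is not the reciprocal of a polynomial.

We call $A$ \emph{wild} if there is a fully faithful functor $\mod\Lambda\to\uCM^{\ZZ}(A)$ for some finite dimensional algebra $\Lambda$ of wild representation type.
For commutative $S$, the following theorem corresponds to the hypersurface cases of \cite{EH} and \cite{FP}. The case $d=2$ of (1) is \cite[Theorem 5.5]{MU2}.

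\begin{theorem} \label{thm.qpa}
Let $S$ be an $n$-dimensional quantum polynomial algebra, $f\in S_d$ a regular normal element with $d\geq2$, and $A=S/(f)$.
\begin{enumerate}
\item $A$ is of finite Cohen-Macaulay representation type if and only if $A$ is a graded isolated singularity and $d=2$, $n=1$, or $(n,d)=(2,3)$.
\item If $(n,d)$ is $(2,4)$ or $(3,3)$ and $A$ is a graded isolated singularity, then $\uCM^{\ZZ}(A)$ is the derived category of a hereditary abelian category.
\item For all pairs $(n,d)$ not listed in \textnormal{(1)} or \textnormal{(2)}, $A$ is wild.
\end{enumerate}
\end{theorem}

\begin{proof}
The pairs listed in (1) and (2) are those with $\hat c<1$ and $\hat c=1$, so Theorems \ref{thm.crit} and \ref{thm.her} apply.
For (3), the remaining pairs have $d=3$ and $n\geq4$, or $d=4$ and $n\geq3$, or $d\geq5$ and $n\geq2$.
By Lemma \ref{lem.cr}, the map
\[ \chi:E_A^{i+2r-2,\,j+(r-1)d}\to E_A^{i+2r,\,j+rd} \]
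is surjective unless $i=j+r(d-2)$, and injective unless $i-1=j+r(d-2)$.

Suppose that $d\geq4$. If $|j|\leq d-3$ and $r\geq1$, then $j+r(d-2)\geq1$.
So $E_A^{i,j}\to\Hom_{\cT}(k,k(-j)[i])$ is bijective for $i\leq0$ and injective for $i=1$.
By induction on length and the five lemma, the graded modules concentrated in degrees $0,\dots,d-3$ form a full subcategory of $\cT$.
If $n\geq3$, those concentrated in degrees $0,1$ are the representations of the Kronecker quiver with $n$ arrows, which is wild.
If $n=2$, then $d\geq5$, and those concentrated in degrees $0,1,2$ are the representations of $\bullet\rightrightarrows\bullet\rightrightarrows\bullet$ with one quadratic relation.
The Tits form $x^2+y^2+z^2-2xy-2yz+xz$ of this algebra takes the value $-1$ at $(1,2,1)$, so the algebra is wild \cite{Pe}.

Suppose that $d=3$, and take $j=0$.
The same computation gives $\Hom_{\cT}(k,k[i])=0$ for $i<0$ and $\Hom_{\cT}(k,k)=k$. Since $E_A^{1,0}=E_A^{2,0}=0$, it also gives
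\[ V:=\Hom_{\cT}(k,k[1])\cong E_A^{3,3}\cong E_S^{3,3}. \]
By \cite[1.3.13, 1.3.14]{BBD}, the extension closure of $k$ in $\cT$ is an abelian length category whose only simple object is $k$, and $\Ext^1(k,k)=V$ in it.
Its objects of Loewy length at most $2$ form the module category of the local algebra $k\oplus DV$ with radical square zero.
This algebra is wild because $\dim_kV=\binom n3\geq4$.
\end{proof}

\subsection{Skew Brieskorn-Pham Hypersurfaces}

Fix integers $a_1,\dots,a_n\geq2$ which are nonzero in $k$, and a common multiple $d$ of them.
Let $\alpha_{ij}\in k$ satisfy $\alpha_{ii}=\alpha_{ij}\alpha_{ji}=\alpha_{ij}^{a_i}=1$, and put
\[ S=k\langle x_1,\dots,x_n\rangle/(x_ix_j-\alpha_{ij}x_jx_i),\qquad\deg x_i=d/a_i,\qquad f=x_1^{a_1}+\cdots+x_n^{a_n}. \]
Each $x_i^{a_i}$ is central. The algebra $A=S/(f)$ is not regular, because its Hilbert series vanishes at a primitive $d$-th root of unity.
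The case $a_1=\cdots=a_n=2$ was studied in \cite[Section 6]{MU2}.

\begin{theorem}
Let $A$ be as above, and let $\mathbf a$ be the list of the exponents $a_i$ greater than $2$, in increasing order.
\begin{enumerate}
\item $A$ is of finite Cohen-Macaulay representation type if and only if $\mathbf a$ is empty or one of $(a)$, $(3,3)$, $(3,4)$, $(3,5)$.
The Coxeter number is then $2$, $a$, $6$, $12$, $30$, respectively.
\item If $\mathbf a$ is $(3,3,3)$, $(4,4)$ or $(3,6)$, then $\uCM^{\ZZ}(A)$ is a finite product of derived categories of elliptic curves and tubular weighted projective lines.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $A$ is a graded isolated singularity.
Let $\theta_i$ be the derivation of $S$ with $\theta_i(x_j)=\delta_{ij}x_j$, and put $y_i=x_i^{a_i}$.
Applying $\theta_i$ to the entries of a matrix factorization $\phi$ gives
\[ \theta_i(\phi^0)\phi^1+\phi^0\theta_i(\phi^1)=a_iy_i\cdot\operatorname{id}. \]
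So multiplication by $y_i$ on $\Coker\phi$ factors through a free $A$-module, and $y_i$ acts as zero on $\cT$.
It follows that every $M\in\CM^{\ZZ}(A)$ is a direct summand in $\cT$ of its Koszul complex on $y_1,\dots,y_n$.
This complex has finite dimensional cohomology, so $\cT=\thick\cK$ and Lemma \ref{lem.iso} applies.

The pair $(S,f)$ is balanced by Example \ref{ex.bal} (2), and $\hat c=\sum_i(1-2/a_i)$.
The lists in (1) and (2) are the solutions of $\hat c<1$ and $\hat c=1$.
So (1) follows from Theorems \ref{thm.ade} and \ref{thm.crit}.
For (2), we have $\nu=\operatorname{id}$, and $\mu$ multiplies each $x_i$ by a product of the roots of unity $\alpha_{ij}^{\pm1}$. Hence Theorem \ref{thm.ell} applies.
\end{proof}

\end{document}
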